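\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\CH{{\rm CH}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Injection dimension of smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $d$ over an algebraically closed field. A classical projection argument embeds $X$ in $\A^{2d+1}$, whereas a Stein manifold of dimension $d\geq 2$ embeds holomorphically in dimension $\lfloor 3d/2\rfloor+1$. We determine which of the two bounds governs injective morphisms. In characteristic $2$, every such $X$ has a finite injective morphism to $\A^{\lfloor 3d/2\rfloor+2}$, and the coefficient $3/2$ is optimal. In every other characteristic there are rational examples that require dimension at least $2d-\log_2(d+1)$.
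\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an affine variety of dimension $d$ over an algebraically closed field $k$. The \emph{injection dimension} $\gamma(X)$ is the least $m$ for which some morphism $X\to\A^m$ is injective on points. If $X$ is the spectrum of the ring of invariants of a reductive group, then $\gamma(X)$ is the least size of a separating set of invariants. A projection argument gives $\gamma(X)\leq 2d+1$; see \cite[Proposition 5.1.1]{Du}.

The problem of finding the smallest possible target of an injective morphism was studied by Dufresne and Jeffries \cite{DJ1}, \cite{DJ2} and, for projective varieties, by G\"orlach \cite{Go}. In \cite{DJ1} local cohomology is used to show that certain quotient singularities require $2d-1$ functions. That obstruction comes from the singular point, and it leaves open what happens for smooth affine varieties.

For these, two theorems suggest different answers. Bloch, Murthy and Szpiro \cite{BMS} constructed smooth affine varieties of dimension $d$ with no closed embedding in $\A^{2d}$. Their argument uses the differential of the embedding and does not apply to injective morphisms. On the other hand, Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sc} proved the following conjecture of Forster \cite{Fo}:

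\smallskip

{\it Every Stein manifold of dimension $d\geq 2$ has a proper holomorphic embedding in $\mathbb C^{\lfloor 3d/2\rfloor+1}$.}

\smallskip

In particular, the topology of a smooth complex affine variety never prevents it from injecting into a space of that dimension.

In what follows $k$ is an algebraically closed field, points are closed points, and $\gamma_k(d)$ is the largest injection dimension of a smooth affine variety of dimension $d$ over $k$. Our main result, Theorem~\ref{two}, says that in characteristic $2$ Forster's bound holds algebraically with one extra coordinate. Theorem~\ref{lower} shows that the coefficient $3/2$ is optimal there, and that in no other characteristic can the coefficient $2$ in the classical bound be lowered. Together they give (see Corollary~\ref{bounds})
$$\lim_{d\to\infty}\frac{\gamma_k(d)}{d}=\begin{cases}3/2&\text{if ${\rm char}\,k=2$,}\\ 2&\text{otherwise.}\end{cases}$$
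This settles the smooth affine case of the problem asymptotically. We do not find the exact value of $\gamma_k(d)$. Our upper and lower bounds differ by $O(\log d)$, and by $2$ for infinitely many $d$.

For the upper bound we first cut out the diagonal of a double point locus by three equations. We then use the Frobenius to put these equations in the form $g(x)-g(y)$. The passage from equations for the diagonal to an injective map is modeled on Haefliger's embedding theorem \cite{Ha}. The lower bound carries Wu's cyclic product obstructions \cite{Wu} over to Chow groups, and detects them with a construction of Koll\'ar \cite{Ko1}. Chow groups of affine complements of hypersurfaces have been used for a different obstruction problem by Asok, Fasel and Hopkins \cite{AFH}.

\bigskip

\section{Main Results}

\medskip

Let $X$ be an affine variety with coordinate ring $A$. We write $\Delta\subset X\times X$ for the diagonal and $\iota$ for the involution that exchanges the factors. Closed subsets have their reduced structure, and \emph{symmetric} means invariant under $\iota$. For $g\in A$ put $\delta g(x,y)=g(x)-g(y)$. In characteristic $2$ the function $\delta g$ is symmetric and $\delta(g^2)=(\delta g)^2$.

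A \emph{matching} on $X$ is a symmetric closed subset $Z\subset X\times X$, containing $\Delta$ and finite over $X$, such that for each $x$ there is at most one $y\neq x$ with $(x,y)\in Z$. Thus $Z$ is an equivalence relation whose classes have at most two points.

\medskip

All of our general position arguments are instances of the following dimension count. Let $T$ be a constructible set, $V$ a finite-dimensional vector space, and $C\subset T\times V$ a constructible set whose fiber over every $t\in T$ is empty or has codimension at least $c$ in $V$. Then the fiber of $C$ over a general $v\in V$ has dimension at most $\dim T-c$. It is empty if this number is negative.

\begin{theorem}\label{two}
Let $X$ be a smooth affine variety of dimension $d$ over an algebraically closed field of characteristic $2$. Then there is a finite injective morphism $X\to\A^{\lfloor 3d/2\rfloor+2}$.
\end{theorem}

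\emph{Proof.} For $d\leq 1$ we can use a closed embedding in $\A^{2d+1}$. Let $d\geq 2$ and put $r=\lfloor 3d/2\rfloor-1$, so that $r\geq d$. Embed $X$ in an affine space, and let $f:X\to\A^r$ be given by $r$ general polynomials of degree at most $2$. It has three properties.

First, $f$ is finite, because $d$ general quadratic forms have no common zero on the part of $X$ at infinity. Second, the kernel of $df_x$ has dimension at most $1$ for every $x$. Indeed, the linear maps $T_xX\to k^r$ with larger kernel form a set of codimension $2(r-d+2)>d$. Third, let $T$ be the set of triples $(x,y,z)$ of distinct points with $f(x)=f(y)=f(z)$. Polynomials of degree at most $2$ take arbitrary values at three distinct points, so
$$\dim T\leq 3d-2r\leq 3.$$
We shall find $g_1,g_2,g_3\in A$ such that $(f,g_1,g_2,g_3)$ is injective. This morphism is finite because $f$ is.

Let $D=\{(x,y):f(x)=f(y)\}$, which is finite over $X$. Let $S$ be the finitely generated algebra of symmetric regular functions on $D$, and let $I\subset S$ be the ideal generated by the $\delta a$, $a\in A$. The zero set of $I$ on $D$ is $\Delta$. We claim that $I$ is locally principal.

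Let $P$ be the coordinate ring of $\A^r$ and $\mathfrak n$ a maximal ideal of $P$. By the first two properties of $f$, the algebra $A/\mathfrak nA$ is a finite product of algebras $k[t]/(t^n)$. As $k$ is infinite, it is generated by the class of a single $\theta\in A$. Nakayama's lemma gives $c\in P\setminus\mathfrak n$ with $A_c=P_c[\theta]$. The map $\delta:A\to S$ is $P$-linear, and
$$\delta(\theta^n)=\delta\theta\cdot\sum_{i+j=n-1}\theta(x)^i\theta(y)^j,$$
where the sum is symmetric. Hence $I_c$ is generated by $\delta\theta$, and the claim follows. By Lemma~\ref{three} below, there are $\sigma_1,\sigma_2,\sigma_3\in I$ whose common zero set on $D$ is $\Delta$.

We now replace the $\sigma_i$, one at a time, by functions of the form $\delta g_i$. For a list $\tau$ of elements of $I$, let $Z(\tau)\subset D$ be their common zero set, and put
$$T(\tau)=\{(x,y,z)\in T:(x,y)\in Z(\tau)\text{ and }(x,z)\in Z(\tau)\}.$$
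If $T(\tau)$ is empty, then $Z(\tau)$ is a matching. Fix a finite-dimensional subspace $V\subset S$ that contains $1$ and generates $S$ as an algebra. For $(x,y,z)\in T$, the points $(x,y)$ and $(x,z)$ lie in different orbits of $\iota$. Therefore the elements of $V$ take arbitrary values at these two points.

Replace $\sigma_2,\sigma_3$ by $\sigma_2+a_2\sigma_1$, $\sigma_3+a_3\sigma_1$, with $(a_2,a_3)\in V^2$ general. This does not change $Z(\sigma_1,\sigma_2,\sigma_3)$. If $\sigma_1$ vanishes at $(x,y)$ or at $(x,z)$, then the triple $(x,y,z)$ cannot lie in $T(\sigma_2,\sigma_3)$. For any other triple, membership imposes four independent conditions on $(a_2,a_3)$. Since $\dim T\leq 3$, the set $T(\sigma_2,\sigma_3)$ is empty, and $Z_1=Z(\sigma_2,\sigma_3)$ is a matching. Lemma~\ref{frob}(a) below gives $g_1\in A$ such that $\delta g_1$ agrees on $Z_1$ with a power of $\sigma_1$. Hence
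$$Z(\delta g_1,\sigma_2,\sigma_3)=\Delta.$$

Add to $g_1$ a general element of the space that Lemma~\ref{frob}(b) provides for $Z_1$. This does not change $\delta g_1$ on $Z_1$. A triple lies in $T(\delta g_1)$ exactly when $g_1$ is constant on it. That is impossible if two of its points are $Z_1$-equivalent, and otherwise it imposes two independent conditions. Thus $\dim T(\delta g_1)\leq 1$.

Next replace $\sigma_3$ by $\sigma_3+a\sigma_2$, with $a\in V$ general. Let $(x,y,z)\in T(\delta g_1)$. If $\sigma_2$ vanishes at $(x,y)$ or at $(x,z)$, then $\sigma_3$ does not vanish there. Otherwise, membership in $T(\delta g_1,\sigma_3)$ imposes two independent conditions on $a$. So $T(\delta g_1,\sigma_3)$ is empty, and $Z_2=Z(\delta g_1,\sigma_3)$ is a matching. Choose $g_2\in A$ such that $\delta g_2$ agrees on $Z_2$ with a power of $\sigma_2$. Then
$$Z(\delta g_1,\delta g_2,\sigma_3)=\Delta.$$
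Now modify $g_2$ as we modified $g_1$, with $Z_2$ and $T(\delta g_1)$ in place of $Z_1$ and $T$. The dimension again drops by two, so $T(\delta g_1,\delta g_2)$ is empty.

Finally, $Z_3=Z(\delta g_1,\delta g_2)$ is a matching. Choose $g_3\in A$ such that $\delta g_3$ agrees on $Z_3$ with a power of $\sigma_3$. Then $Z(\delta g_1,\delta g_2,\delta g_3)=\Delta$, which says that $(f,g_1,g_2,g_3)$ is injective. \qed

\medskip

Two lemmas remain to be proved. The first is a form of descent for the perfection of the structure sheaf, a principle due to Gabber (see \cite{BST}). We give a direct proof. It uses the following fact. Let $W\to W'$ be a finite surjection of reduced affine schemes of finite type over $k$, where ${\rm char}\,k=p>0$, and let $h\in k[W]$ be constant on the fibers. Then $h^{p^e}\in k[W']$ for some $e$. Indeed, the spectrum of $k[W'][h]$ maps to $W'$ by a finite universal homeomorphism, and a power of the Frobenius factors through every such map \cite[Proposition 6.6]{Ko2}.

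\begin{lemma}\label{frob}
Let ${\rm char}\,k=2$, and let $Z$ be a matching on an affine variety $X$ with coordinate ring $A$.

{\rm (a)} Let $\Sigma\subset X$ be a finite, possibly empty, union of classes of $Z$. Let $\sigma$ be a symmetric regular function on $Z$ that vanishes on $\Delta$ and on $Z\cap(\Sigma\times\Sigma)$. Then there are $g\in A$ vanishing on $\Sigma$ and a power $q$ of $2$ such that $\delta g=\sigma^q$ on $Z$.

{\rm (b)} There is a finite-dimensional subspace of $A$ whose elements are constant on the classes of $Z$ and take arbitrary values at any three pairwise inequivalent points.
\end{lemma}

\emph{Proof.} (a) Let $W$ be the closure of $Z\setminus\Delta$, and let $\pi:W\to X$ be the first projection. We use induction on $\dim W$, taking $g=0$ if $W$ is empty.

Put $F=\pi^{-1}(\pi(W\cap\Delta))$. Since $W\cap\Delta$ is nowhere dense in $W$ and $\pi$ is finite, $\dim F<\dim W$. The induction hypothesis applies to the matching $Z'=\Delta\cup F\cup\iota F$. It gives $g'$ vanishing on $\Sigma$ and a power $q'$ of $2$ with $\delta g'=\sigma^{q'}$ on $Z'$. Because $\delta$ is additive and commutes with squaring, it suffices to prove the assertion for $\sigma^{q'}+\delta g'$. So we may assume that $\sigma$ vanishes on $F$.

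The traces $h+\iota^*h$, for $h\in k[W]$, form an ideal in the finitely generated algebra of symmetric functions on $W$. At each point of $W\setminus\Delta$ some trace is nonzero. By the Nullstellensatz, $\sigma^N=h_0+\iota^*h_0$ on $W$ for some $h_0\in k[W]$ and some power $N$ of $2$. Put $h=\sigma^Nh_0$. Then $h+\iota^*h=\sigma^{2N}$, and $h$ vanishes on $F$ and on $\pi^{-1}(\Sigma)$.

As $Z$ is a matching, a fiber of $\pi$ with more than one point meets $\Delta$, and so lies in $F$. Hence $h$ is constant on the fibers of $\pi$. It follows that $h^{2^e}=g\circ\pi$ for some $e$ and some regular function $g$ on the closed set $\pi(W)$. Extend $g$ to $X$ so that it vanishes on the finite set $\Sigma\setminus\pi(W)$. Then $g$ vanishes on $\Sigma$, and $\delta g=\sigma^{2^{e+1}N}$ on $W\cup\Delta=Z$.

(b) Let $\Sigma$ be the union of two different classes, and choose $a\in A$ equal to $0$ on one and to $1$ on the other. Apply (a) to $\sigma=\delta a$. The function $a^q+g$ is constant on every class and separates the two given ones. Since $X\times X$ is Noetherian, finitely many such functions $b_1,\dots,b_n$ separate all the classes. Take the polynomials of degree at most $2$ in $b_1,\dots,b_n$. \qed

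\medskip

The second lemma holds in every characteristic. Its proof uses patching in the manner of Quillen \cite{Qu}. Let $e_{ij}(a)$ denote an elementary matrix, and let $E_3(R)\subset{\rm SL}_3(R)$ be the group these matrices generate. We need the following theorem of Vorst \cite{Vo}: if $R$ is a smooth $k$-algebra, then ${\rm GL}_3(R[t])={\rm GL}_3(R)\cdot E_3(R[t])$. In particular, if $G(t)\in{\rm SL}_3(R[t])$ and $G(0)\in E_3(R)$, then $G(1)\in E_3(R)$.

\begin{lemma}\label{three}
Let $S$ be a Noetherian $k$-algebra and $I\subset S$ a locally principal ideal. Then there are $\sigma_1,\sigma_2,\sigma_3\in I$ with $\sqrt{(\sigma_1,\sigma_2,\sigma_3)}=\sqrt I$.
\end{lemma}

\emph{Proof.} Grade the smooth domain
$$R_n=k[x_0,\dots,x_n,y_0,\dots,y_n]/(x_0y_0+\dots+x_ny_n-1)$$
by $\deg x_i=1$ and $\deg y_i=-1$. Call an element of a graded ring \emph{positive} if it is a sum of homogeneous elements of positive degrees. Zero counts as positive. We claim that some matrix in $E_3(R_n)$ has a positive first row.

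The claim implies the lemma. Let $S'$ be the quotient of $S$ by its $I$-power torsion. If $S'=0$, then $I$ is nilpotent and there is nothing to prove. Otherwise $I'=IS'$ is an invertible ideal. Choose $x_i\in I'$ and $y_i\in(I')^{-1}$ with $\sum x_iy_i=1$. They define a homomorphism from $R_n$ to the total ring of fractions of $S'$, which sends positive elements into $I'$. Lift the image of the first row to $\sigma_1,\sigma_2,\sigma_3\in I$. If a prime $\mathfrak p$ does not contain $I$, then $R_n$ maps to $S'_{\mathfrak p}=S_{\mathfrak p}$. So the $\sigma_i$ generate the unit ideal of $S_{\mathfrak p}$, as required.

To prove the claim we use the following $2\times 2$ matrix over $k[z^{\pm1},\lambda]$, where $w=(z-1)/z^2$:
$$\xi_z(\lambda)=e_{21}(-\lambda w/z)\,e_{12}(\lambda z^2)\,e_{21}(\lambda w)\,e_{12}(-\lambda z).$$
Multiplying out shows that $\xi_z(0)=1$, that $\xi_z(1)={\rm diag}(z,z^{-1})$, and that the first row of $\xi_z(\lambda)$ is
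$$\bigl(c,\ \lambda z(z-c)\bigr),\qquad c=1+\lambda^2(z-1).$$

We argue by induction on $n$. For $n=0$ take ${\rm diag}(x_0,x_0^{-1},1)$, which lies in $E_3(R_0)$ by the formula for $\xi_z(1)$. Let $n>0$, and put
$$R=R_n,\qquad x=x_n,\qquad u=x_ny_n,\qquad v=1-u,\qquad \Lambda=R[1/(vx)].$$
Sending $x_i$ to $x_i$ and $y_i$ to $y_i/v$ defines a graded homomorphism $R_{n-1}\to R[1/v]$. So there is $M\in E_3(R[1/v])$ with positive first row. Write $M^{-1}=B_s(1)\cdots B_1(1)$, where each $B_\nu(t)$ has the form $e_{ij}(ta)$ with $a\in R[1/v]$. Put $M(t)=(B_s(t)\cdots B_1(t))^{-1}$, and give the variables $\lambda$ and $t$ degree zero.

For $0\leq\nu\leq s$ we construct $Q_\nu(\lambda,t)\in{\rm SL}_3(\Lambda[\lambda,t])$, and a diagonal matrix $D_\nu$ whose diagonal entries are integer powers of $x$, such that:
\begin{enumerate}
\item $Q_\nu(0,t)=1$;
\item $Q_\nu(1,t)=D_\nu B_\nu(t)\cdots B_1(t)$;
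\item $Q_\nu(\lambda,0)$ is a product of matrices $e_{ij}(b)$ with $b\in\lambda k[x^{\pm1},\lambda]$;
\item the first row of $Q_\nu(\lambda,1)M$ is positive.
\end{enumerate}
Start with $Q_0=D_0=1$, and suppose that $B_\nu(t)=e_{ij}(ta)$. If $i\neq1$, let $\Xi(\lambda)=1$. If $i=1$, let $l$ be the index different from $1$ and $j$. In that case let $\Xi(\lambda)$ act as $\xi_z(\lambda)$ in the coordinates $1,l$ and as the identity in the coordinate $j$, where $z=x^N$ and $N>0$ will be chosen below. In both cases put
$$D_\nu=\Xi(1)D_{\nu-1},\qquad b=a\,\frac{(D_\nu)_{ii}}{(D_\nu)_{jj}},\qquad Q_\nu=e_{ij}(\lambda tb)\,\Xi(\lambda)\,Q_{\nu-1}.$$
Conditions (1) and (3) are immediate. Condition (2) follows from $e_{ij}(tb)D_\nu=D_\nu e_{ij}(ta)$.

To check (4), let $\rho_1,\rho_2,\rho_3$ be the rows of $Q_{\nu-1}(\lambda,1)M$. If $i\neq1$, the first row does not change. If $i=1$, it becomes
$$c\,\rho_1+\lambda z(z-c)\,\rho_l+\lambda b\,\rho_j .$$
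The first term is positive, because $\rho_1$ is positive and $c\in k[x,\lambda]$. Moreover, $z-c\in k[x,\lambda]$, and $b/z$, $\rho_l$, $\rho_j$ do not depend on $N$. So the other two terms are positive once $N$ is large. This completes the construction.

Let $G(\lambda,t)=Q_s(\lambda,t)M(t)$. Then $G(0,t)=M(t)$ has entries in $R[1/v][t]$, while $G(1,t)=D_s$ has entries in $R[1/x]$. Choose $K$ so that $(vx)^KG$ has entries in $R[\lambda,t]$, and so that the elements $b$ in (3), for $\nu=s$, lie in $\lambda x^{-K}k[x,\lambda]$. Choose $\lambda_0\in k[u]$ such that $u^K$ divides $\lambda_0$ and $v^K$ divides $1-\lambda_0$.

The entries of $G(\lambda_0,t)-G(0,t)$ lie in $\lambda_0(vx)^{-K}R[t]\subset R[1/v][t]$. Those of $G(\lambda_0,t)-G(1,t)$ lie in $(1-\lambda_0)(vx)^{-K}R[t]\subset R[1/x][t]$. Since $v$ and $x$ generate the unit ideal, $R[1/v]\cap R[1/x]=R$. Therefore $G(\lambda_0,t)\in{\rm SL}_3(R[t])$.

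By (3), $G(\lambda_0,0)\in E_3(R)$, so Vorst's theorem gives $G(\lambda_0,1)\in E_3(R)$. The first row of this matrix is positive by (4), because $\lambda_0$ has degree zero. \qed

\medskip

We turn to lower bounds. For a prime $\ell$, let $s_\ell(d)$ be the sum of the digits of $d$ in base $\ell$. If $X$ is a smooth variety and $\alpha_1,\dots,\alpha_d$ are the Chern roots of its tangent bundle, define $w_j(X)$ and $\overline w_j(X)$ in $\CH^{(\ell-1)j}(X)/\ell$ by
$$\sum_jw_j(X)=\prod_i(1+\alpha_i^{\ell-1}),\qquad\sum_j\overline w_j(X)=\Bigl(\sum_jw_j(X)\Bigr)^{-1}.$$

\begin{theorem}\label{lower}
Let $\ell\neq{\rm char}\,k$ be a prime and let $d\geq1$. There is a $d$-dimensional affine open subset $X$ of a product of projective spaces over $k$ such that
$$\gamma(X)\geq d+\frac{d-s_\ell(d)}{\ell-1}.$$
\end{theorem}

\emph{Proof.} Put $s=s_\ell(d)$ and $j=(d-s)/(\ell-1)$. By Lemma~\ref{wu} below, it suffices to find $X$ with $\overline w_j(X)\neq0$.

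Write $d=n_1+\dots+n_s$, where each $n_i$ is a power of $\ell$. Let $Y=\PP^{n_1}\times\dots\times\PP^{n_s}$, with hyperplane classes $h_1,\dots,h_s$. If $n$ is a power of $\ell$, then in $\mathbb F_\ell[h]/(h^{n+1})$ we have
$$(1+h^{\ell-1})^{-(n+1)}=\sum_{a=0}^{(n-1)/(\ell-1)}(-h^{\ell-1})^a.$$
Indeed, the product of the right side with $(1+h^{\ell-1})^{n+1}$ is
$$(1\pm h^{n+\ell-2})(1+h^{n(\ell-1)}).$$
Both factors equal $1$ if $\ell$ is odd, and the product is $(1+h^n)^2=1$ if $\ell=2$. It follows that
$$\overline w_j(Y)=\pm h_1^{n_1-1}\cdots h_s^{n_s-1}.$$
Thus the homomorphism
$$\varphi:\CH_s(Y)/\ell\to\mathbb F_\ell,\qquad\varphi(\beta)=\deg(h_1\cdots h_s\cdot\beta),$$
does not vanish on $\overline w_j(Y)$. We shall find a hypersurface $H\subset Y$ with affine complement $X$ such that $\varphi$ vanishes on all cycles supported in $H$. By the localization sequence, $\varphi$ then factors through $\CH_s(X)/\ell$, and so $\overline w_j(X)\neq0$.

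Choose $N$ with $\ell^N>d$. Let $\pi:Y\to Y$ raise the coordinates of the first factor to the power $\ell^N$. This is the quotient map for a finite group $\Gamma$ of diagonal automorphisms. The $(d+1)$-tuples of distinct points lying in a common fiber of $\pi$ form a set of dimension at most $d$. Any $d+1$ distinct points impose independent conditions on forms of multidegree $(d,\dots,d)$. Hence a general hypersurface $H'$ of this multidegree contains at most $d$ points of each fiber. Put $H=\pi(H')$ and $X=Y\setminus H$. Then $\pi^{-1}(X)$ is the complement of the ample divisor $\sum_{g\in\Gamma}gH'$, so $X=\pi^{-1}(X)/\Gamma$ is affine.

Let $V\subset H$ be an irreducible closed subvariety of dimension $s$, and choose an irreducible closed subvariety $V'\subset H'$ that maps onto it. The extension $k(V')/k(V)$ is generated by $\ell^N$th roots, so it is separable. Its degree $e$ is therefore the number of points in a general fiber, and $e\leq d$. The projection formula gives
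$$e\cdot\deg(h_1\cdots h_s\cdot[V])=\ell^N\deg(h_1\cdots h_s\cdot[V']).$$
Since $e<\ell^N$, we conclude that $\varphi([V])=0$. \qed

\medskip

The lemma just used is an analogue for Chow groups of the obstructions in \cite{Wu}. A similar computation underlies Brosnan's construction of Steenrod operations \cite{Br}. We use equivariant Chow groups, with their Chern classes, localization sequence and self-intersection formula, as developed in \cite{EdG} and \cite{To}.

\begin{lemma}\label{wu}
Let $X$ be a smooth quasi-projective variety of dimension $d$, and let $\ell\neq{\rm char}\,k$ be a prime. If there is an injective morphism $f:X\to\A^m$, then $\overline w_j(X)=0$ for all $j>m-d$.
\end{lemma}

\emph{Proof.} Let the cyclic group $C$ of order $\ell$ permute the factors of $X^\ell$, and let $i:X\to X^\ell$ be the diagonal. The representation $\rho=k^\ell/k(1,\dots,1)$ is the sum of the nontrivial characters of $C$. The normal bundle of $i$ is $T_X\otimes\rho$.

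The map $(x_1,\dots,x_\ell)\mapsto(f(x_1),\dots,f(x_\ell))$ induces an invariant section of the equivariant bundle $\rho^{\oplus m}$ on $X^\ell$. As $f$ is injective, this section vanishes only on $i(X)$. The top Chern class of $\rho^{\oplus m}$ therefore restricts to zero on the complement of $i(X)$. So it equals $i_*\beta$ for some $\beta\in\CH^*_C(X)$. Applying $i^*$ gives
$$c_{\rm top}(\rho)^m=\beta\cdot c_{\rm top}(T_X\otimes\rho).$$

Since $C\cong\mu_\ell$ acts trivially on $X$, we have $\CH^*_C(X)/\ell=(\CH^*(X)/\ell)[t]$, where $t$ is the first Chern class of a nontrivial character. Put $\tau=-t^{\ell-1}$. The identity $\prod_{a=1}^{\ell-1}(\alpha+at)=\alpha^{\ell-1}+\tau$, valid modulo $\ell$, turns the last equation into
$$\tau^m=\beta\cdot\sum_jw_j(X)\tau^{d-j}.$$
After inverting $t$ we obtain $\beta=\sum_j\overline w_j(X)\tau^{m-d-j}$. But $\beta$ is a polynomial in $t$, so the terms with $j>m-d$ vanish. \qed

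\begin{corollary}\label{bounds}
Let $k$ be an algebraically closed field and let $d\geq1$.

{\rm (a)} If ${\rm char}\,k=2$, then $(3d-s_3(d))/2\leq\gamma_k(d)\leq\lfloor 3d/2\rfloor+2$. The two bounds differ by $2$ when $d$ is a power of $3$.

{\rm (b)} If ${\rm char}\,k\neq2$, then $2d-s_2(d)\leq\gamma_k(d)\leq 2d+1$. In particular $\gamma_k(d)\geq 2d-\log_2(d+1)$, and $\gamma_k(d)\geq 2d-1$ when $d$ is a power of $2$.
\end{corollary}

\emph{Proof.} The lower bounds are Theorem~\ref{lower} with $\ell=3$ and $\ell=2$, respectively. The upper bounds are Theorem~\ref{two} and the classical one. Finally, $d\geq 2^{s_2(d)}-1$. \qed

\begin{corollary}\label{last}
Let $X$ be a smooth affine variety of dimension $d$ over an algebraically closed field of characteristic $2$.

{\rm (a)} If a finite group $G$ acts freely on $X$, then its orbits are separated by $\lfloor 3d/2\rfloor+2$ invariant regular functions.

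{\rm (b)} If $X$ has an unramified morphism to $\A^m$ with $m>3d/2$, then $X$ has a closed embedding in $\A^{m+1}$.
\end{corollary}

\emph{Proof.} (a) Apply Theorem~\ref{two} to the smooth affine variety $X/G$.

(b) Embed $X$ in an affine space, and represent the unramified morphism by polynomials $f_1,\dots,f_m$. Let $q\geq 2$ be a power of $2$ that exceeds their degrees. Replace $f_i$ by $f_i+a_i^q$, where the $a_i$ are general polynomials of degree at most $2$. The differentials do not change, so the new morphism $f$ is unramified. It is finite, because its leading forms have no common zero on the part of $X$ at infinity. For three distinct points, having the same image imposes $2m>3d$ independent conditions on the $a_i$. Hence $Z=\{(x,y):f(x)=f(y)\}$ is a matching.

As $f$ is unramified, $\Delta$ is open and closed in $Z$. Apply Lemma~\ref{frob}(a) to the function equal to $0$ on $\Delta$ and to $1$ on $Z\setminus\Delta$. We obtain a regular function $g$ on $X$ such that $(f,g)$ is injective. A finite, injective, unramified morphism is a closed embedding. \qed

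\begin{thebibliography}{BMS}

\bibitem[AFH]{AFH} A. Asok, J. Fasel and M. J. Hopkins, \emph{Obstructions to algebraizing topological vector bundles}, Forum Math. Sigma \textbf{7} (2019), e6.

\bibitem[BST]{BST} B. Bhatt, K. Schwede and S. Takagi, \emph{The weak ordinarity conjecture and $F$-singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 11--39.

\bibitem[BMS]{BMS} S. Bloch, M. P. Murthy and L. Szpiro, \emph{Zero cycles and the number of generators of ideals}, M\'em. Soc. Math. France \textbf{38} (1989), 51--74.

\bibitem[Br]{Br} P. Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1869--1903.

\bibitem[Du]{Du} E. Dufresne, \emph{Separating invariants}, Ph.D. thesis, Queen's University, 2008.

\bibitem[DJ1]{DJ1} E. Dufresne and J. Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. \textbf{270} (2015), 565--581.

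\bibitem[DJ2]{DJ2} E. Dufresne and J. Jeffries, \emph{Mapping toric varieties into low dimensional spaces}, arXiv:1602.07585.

\bibitem[EdG]{EdG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Embeddings of Stein manifolds of dimension $n$ into the affine space of dimension $3n/2+1$}, Ann. of Math. \textbf{136} (1992), 123--135.

\bibitem[Fo]{Fo} O. Forster, \emph{Plongements des vari\'et\'es de Stein}, Comment. Math. Helv. \textbf{45} (1970), 170--184.

\bibitem[Go]{Go} P. G\"orlach, \emph{Injection dimensions of projective varieties}, arXiv:1905.11306.

\bibitem[Ha]{Ha} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. \textbf{37} (1962/63), 155--176.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Trento examples}, in: Classification of irregular varieties, Lecture Notes in Math. \textbf{1515}, Springer, 1992.

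\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. \textbf{145} (1997), 33--79.

\bibitem[Qu]{Qu} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Sc]{Sc} J. Sch\"urmann, \emph{Embeddings of Stein spaces into affine spaces of minimal dimension}, Math. Ann. \textbf{307} (1997), 381--399.

\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999), 249--281.

\bibitem[Vo]{Vo} T. Vorst, \emph{The general linear group of polynomial rings over regular rings}, Comm. Algebra \textbf{9} (1981), 499--509.

\bibitem[Wu]{Wu} W.-T. Wu, \emph{A theory of imbedding, immersion, and isotopy of polytopes in a Euclidean space}, Science Press, Peking, 1965.

\end{thebibliography}

\end{document}
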